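\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\title{Growth of algebras satisfying prescribed relations:\\ a proof by linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Smoktunowicz proved that an algebra defined by sufficiently sparse homogeneous relations has an infinite dimensional graded image whose growth is bounded, from above and from below, in terms of the numbers of relations. We give a short, self-contained proof of this theorem. The relations are imposed by homomorphisms into matrix rings over free algebras, and each homomorphism is found by solving two systems of linear equations. As a result, the base field need not be algebraically closed.
\end{abstract}

\section*{Introduction}

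By the theorem of Golod and Shafarevich \cite{gs}, an algebra with few defining relations in each degree is infinite dimensional. Such algebras grow exponentially, and Zelmanov asked whether they can be mapped onto infinite dimensional algebras of polynomial growth. The answer is negative in general, but Smoktunowicz and Bartholdi showed that it is positive when the relations are few and have sparse degrees (see \cite{sb} for the history). Finitely presented algebras were studied further in \cite{s}. In \cite{sm}, Smoktunowicz allowed many more relations than in \cite{sb} and bounded the growth of the image on both sides. She used this to obtain algebras of intermediate growth satisfying given relations, answering questions of Drensky and Zelmanov.

The purpose of this paper is to give a simple proof of the main result of \cite{sm}. There the field is algebraically closed; here it is arbitrary.

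\begin{theoremA}
Let $K$ be a field and let $A=K\langle x,y\rangle$, with $x$ and $y$ of degree one. Let $I$ be the ideal generated by a finite or infinite sequence $f_1,f_2,\ldots$ of homogeneous elements of positive degree. Write $r_n$ for the number of indices $i$ with $2^n<\deg f_i\le 2^{n+1}$, and put $Y=\{n:r_n\ne0\}$. Assume the following.
\begin{itemize}
\item[(a)] $r_n=0$ for $n<8$.
\item[(b)] No $\deg f_i$ lies in an interval $[2^n-2^{n-3},\,2^n+2^{n-2}]$ with $n\ge0$.
\item[(c)] Whenever $m<n$ belong to $Y\cup\{0\}$,
\[2^{3n+4}r_m^{33}<r_n<2^{2^{n-m-3}}\qquad\text{and}\qquad r_n<2^{2^{n/2-4}}.\]
\end{itemize}
Then there is an infinite dimensional graded algebra $R$ with the properties below, where $R_n$ is the space of elements of degree at most $n$.
\begin{itemize}
\item[1.] $R$ is a homomorphic image of $A/I$.
\item[2.] If $k$ is the largest element of $Y$ with $k\le 2\log n$, then $\dim R_n\le 8n^4r_k^{33}$.
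\item[3.] If $j\in Y$ and $j\le\log n$, then $\dim R_n\ge\frac12r_j^4$.
\end{itemize}
\end{theoremA}

Notice that $r_0=0$, so (c) allows the first nonzero $r_k$ to be as small as $1$. This case is included in our proof.

The proof in \cite{sm} rests on several sections of \cite{s}, which develop the methods of \cite{ls} and \cite{sb}. One splits every component of $A$ of degree $2^n$ into two subspaces, extends the splittings to all degrees by binary expansions, and estimates the dimensions of the pieces. The relations lead to quadratic equations, which are solved by the Nullstellensatz and a dimension argument.

We keep two ideas from these papers: the relations are treated one dyadic range at a time, and the gaps in (b) are used to obtain fewer equations than unknowns. The rest is replaced by Lemma \ref{main}. In that lemma a free algebra acts on a cyclic graph carrying two unknown matrices. Each relation passes through each matrix at most once, so the matrices can be found one after the other by linear algebra. The spare solutions become the generators of a new free algebra, and we repeat the step in that algebra. Of the earlier steps we have to remember little more than the size of a matrix ring.

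Our graph is a noncommutative algebraic branching program, in the sense of Nisan \cite{n}, closed up into a cycle. Related devices appear in recent work on nil algebras. Greenfeld, King and Vendramin \cite{gkv} solve multilinear equations to build point modules by periodic prescriptions. Gubarev \cite{g1} uses representations defined by weighted trees and imposes linear conditions on them. Matrix representations of the free algebra are also used for nil algebras of Gelfand--Kirillov dimension two, by Zheng and by Gubarev (see \cite{g2}). No result from any of these papers is needed below.

\subsection*{Notation}

A free algebra has an identity and finitely many generators of degree one, called \emph{letters}. One of the letters is always denoted by $x$. (For Theorem A without identity, take the part of $R$ of positive degree.) If $B$ is a graded algebra, then $B(t)$ is its component of degree $t$, and $B_t=B(0)+\cdots+B(t)$. We put $B(t)=0$ when $t$ is not a nonnegative integer. The ring of $N\times N$ matrices over $B$ is $M_N(B)$. We write $\log$ for $\log_2$.

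\section{General construction}\label{S1}

Let $B$ and $C$ be free algebras and let $L$ be a positive integer. We say that a homomorphism $\psi\colon B\to M_N(C)$ has \emph{period} $L$ if the following hold.
\begin{itemize}
\item[(P1)] There are integers $0\le a_i<L$ such that $\psi(g)_{ij}\in C\bigl((t+a_i-a_j)/L\bigr)$ for all $t$, all $g\in B(t)$ and all indices $i,j$.
\item[(P2)] There is an index $o$ such that $g\mapsto\psi(g)_{oo}$ maps $B(sL)$ onto $C(s)$ for every integer $s\ge0$.
\end{itemize}
It is enough to check (P1) on letters. By (P1), the kernel of $\psi$ is homogeneous, and for $g\in B(t)$ each nonzero entry of $\psi(g)$ is homogeneous of degree $\lfloor t/L\rfloor$ or $\lceil t/L\rceil$.

\begin{lemma}\label{comp}
Let $\psi\colon A\to M_N(B)$ and $\phi\colon B\to M_{N'}(C)$ have periods $L$ and $L'$. Define $\phi\psi\colon A\to M_{NN'}(C)$ by applying $\phi$ to every entry of $\psi(f)$. Then $\phi\psi$ has period $LL'$.
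\end{lemma}

\begin{proof}
The entry of $\phi\psi(f)$ in row $(i,i')$ and column $(j,j')$ is $\phi(\psi(f)_{ij})_{i'j'}$. For (P1), attach to $(i,i')$ the integer $a_i+La'_{i'}$, where $a_i$ and $a'_{i'}$ come from $\psi$ and $\phi$. For (P2), take the pair of distinguished indices.
\end{proof}

Now let $D,\omega$ be positive integers with $\omega\le D/8$, and let $P$ be a set of $p\ge1$ words of length $\omega$ in $B$. We define a directed graph whose edges are labelled by letters.

Take the tree of prefixes of the words in $P$, with edges $u\to uc$ labelled $c$. Take also the tree of their suffixes, with edges $cv\to v$ labelled $c$. Glue the two trees along their common set of leaves $P$, and attach to the empty suffix an outgoing path of $D-2\omega$ edges labelled $x$. The resulting graph has one source and one sink. Take two copies of it, with sources $o$ and $o'$, and identify the sink of each copy with the source of the other. We call this graph $\Gamma(D,P)$. Schematically, it is the cycle
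\[o\xrightarrow{\ u\ }P\xrightarrow{\ vx^{D-2\omega}\ }o'\xrightarrow{\ u\ }P\xrightarrow{\ vx^{D-2\omega}\ }o\qquad(u,v\in P).\]

The vertices fall into $2D$ \emph{layers}, indexed by the integers modulo $2D$, and every edge leads from a layer to the next one. We put $o$ in layer $-\omega$. Then $o'$ is in layer $D-\omega$, and layers $0$ and $D$ are the two copies of $P$. Every layer has at most $p$ vertices. Layer $a$ has exactly one vertex unless the distance from $a$ to $D\mathbb Z$ is less than $\omega$.

\begin{lemma}\label{main}
Let $N$ be the number of vertices of $\Gamma(D,P)$. Let $g_1,\ldots,g_q\in B$ be homogeneous, with degrees in $[5D/4,7D/4]$, and let $C$ be the free algebra on $d\ge1$ letters. Suppose that
\[2Nq+d\le p^2.\]
Then there is a homomorphism $\phi\colon B\to M_N(C)$ of period $2D$ such that:
\begin{itemize}
\item[1.] $\phi(g_1)=\cdots=\phi(g_q)=0$;
\item[2.] $\dim\phi(B(D))\ge d$;
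\item[3.] if $w$ is a word and $\phi(w)\ne0$, then $w$ is a subword of a product of words of the form $uvx^{D-2\omega}$ with $u,v\in P$.
\end{itemize}
\end{lemma}

\begin{proof}
Index rows and columns by the vertices. For a letter $c$, let $e_c$ be the adjacency matrix of the edges labelled $c$. Let $S$ and $T$ be $p\times p$ matrices, to be chosen. Let $\Lambda$ be the block diagonal matrix whose block is $T$ on layer $0$, is $S$ on layer $D$, and is the identity on all other layers. Define
\[\phi(c)=e_c\Lambda.\]

Let $g$ be one of $g_1,\ldots,g_q$, and let $t=\deg g$. The entry $\phi(g)_{ij}$ vanishes unless $i$ is in some layer $a$ and $j$ is in layer $a+t$. The distance from $t$ to $D\mathbb Z$ is at least $D/4\ge2\omega$, so one of these two layers has a single vertex. A vertex which is alone in its layer is determined by the other member of the pair. Hence there are at most $2N$ such pairs $(i,j)$.

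The blocks of $\Lambda$ which contribute to $\phi(g)_{ij}$ are those of the layers $a+1,\ldots,a+t$. Since $D<t<2D$, at least one of $S,T$ occurs among them, and neither occurs twice. Thus condition 1 consists of at most $2Nq$ homogeneous equations with coefficients in $K$. Each of them is linear in $S$ alone, linear in $T$ alone, or bilinear in $S$ and $T$.

As $2Nq<p^2$, there is a nonzero matrix $S$ over $K$ which satisfies the equations of the first kind. Fix it. The remaining equations are now linear in $T$, so they have $d$ linearly independent solutions $T_1,\ldots,T_d$ over $K$. Put
\[T=z_1T_1+\cdots+z_dT_d,\]
where $z_1,\ldots,z_d$ are the letters of $C$. By linearity, condition 1 holds.

Property (P1) holds with $a_i\in\{0,\ldots,2D-1\}$ equal to the number of the layer of $i$. Indeed, the nonzero entries of $\phi(c)$ have degree one when they lead from layer $2D-1$ to layer $0$, and are scalars otherwise. Next, for $u,v\in P$ we have
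\[\phi(uvx^{D-2\omega})_{oo'}=T_{uv},\qquad \phi(uvx^{D-2\omega})_{o'o}=S_{uv}.\]
The entries $T_{uv}$ span $C(1)$, because $T_1,\ldots,T_d$ are linearly independent. This gives condition 2. Since $o$ and $o'$ are alone in their layers, a product of $2s$ such words has as its $(o,o)$ entry the corresponding alternating product of entries of $T$ and $S$. As $S\ne0$, these products span $C(s)$, which gives (P2).

Finally, if $\phi(w)\ne0$, then $w$ is read along a walk which follows the edges and may jump within layer $0$ and within layer $D$. Extend the walk at both ends until it starts and ends in $\{o,o'\}$. It then reads a product of words $uvx^{D-2\omega}$, and condition 3 follows.
\end{proof}

\section{Imposing the relations}\label{S2}

From now on the assumptions of Theorem A are in force. By (b), every $f_i$ belongs to the range $2^k<\deg f_i\le2^{k+1}$ for some $k\in Y$, and then
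\begin{equation}\label{gap}
\tfrac54\,2^k<\deg f_i<\tfrac74\,2^k.
\end{equation}
By (c), the numbers $r_k$ increase with $k\in Y$. In particular $r_k=1$ is possible only for $k=\min Y$. For $k\in Y$, let $B^{(k)}$ be the free algebra on $d_k=64r_k^4$ letters.

\begin{proposition}\label{tower}
There are homomorphisms $\psi_k\colon A\to M_{N_k}(B^{(k)})$ of period $2^{k+1}$, for $k\in Y$, with the following properties.
\begin{itemize}
\item[1.] $N_k\le2^{k+2}r_k^4$.
\item[2.] $\psi_k(f_i)=0$ whenever $\deg f_i\le2^{k+1}$.
\item[3.] $\dim\psi_k(A(2^k))\ge d_k$.
\item[4.] If $m<k$ are consecutive elements of $Y$, then $\psi_k=\phi_k\psi_m$ for a homomorphism $\phi_k$ defined on $B^{(m)}$. It annihilates every word of length at most $\lceil2^{k/2}/2^{m+1}\rceil$ in which two or more positions carry letters other than $x$.
\item[5.] If $r_k=1$ and $t\le2^{k-1}$, then $\dim\psi_k(A(t))\le1+2^{k+3}t$.
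\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $k\in Y$, and write $r=r_k$.

\emph{The first step.} Let $k=\min Y$. Put
\[D=2^k,\qquad \omega=\lfloor k/2\rfloor+2+2\lceil\log r\rceil,\]
and let $P$ consist of all $p=2^\omega$ words of length $\omega$ in $x,y$. By (c) and because $k\ge8$, we have $\omega\le k/2+4+2^{k/2-3}\le D/8$. Since $r\le2^{\lceil\log r\rceil}\le r^2$,
\[8Dr^4\le p^2\le16Dr^8.\]
As $D\ge256$, this gives $45r<p\le Dr^4/4$. Each of the four trees in $\Gamma(D,P)$ has fewer than $2p$ vertices, so $N\le2D+8p\le4Dr^4$. Moreover,
\[2Nr+d_k\le4Dr+16pr+64r^4\le\left(\tfrac12+\tfrac{16}{45}+\tfrac1{32}\right)p^2<p^2.\]
By \eqref{gap}, Lemma \ref{main} applies to the $r$ relations of degree at most $2^{k+1}$, with $B=A$ and $C=B^{(k)}$. The resulting homomorphism $\psi_k$ has properties 1--3.

For property 5, let $w$ be a word of length $t\le D/2<D-2\omega$ with $\psi_k(w)\ne0$. By Lemma \ref{main}(3), all occurrences of $y$ in $w$ lie within $2\omega$ consecutive positions. So either $w=x^t$, or $w$ is determined by the position of its first $y$ and by at most $2\omega-1$ following letters. There are at most $1+tp^2/2$ such words, and $p^2/2\le8D$ when $r=1$.

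\emph{The inductive step.} Let $m<k$ be consecutive elements of $Y$, and suppose that $\psi_m$ has been constructed. Put
\[L=2^{m+1},\qquad D=2^k/L,\qquad \omega=D/8.\]
By (c) we have $3k+4<\log r<2\omega$; in particular $\omega$, being a power of two greater than $1$, is an integer. Let $g_1,\ldots,g_q\in B^{(m)}$ be the nonzero entries of the matrices $\psi_m(f_i)$ with $2^k<\deg f_i\le2^{k+1}$. Then $q\le N_m^2r$. By \eqref{gap} and (P1), and because $D/4$ is an integer, these entries are homogeneous with degrees in $[5D/4,7D/4]$.

Let $\ell\ge1$ be the least power of two with $\ell L\ge2^{k/2}$. If $\ell=1$, then $\omega/\ell>\frac12\log r$. If $\ell>1$, then $\ell L<2^{k/2+1}$, and (c) gives $\omega/\ell>2^{k/2-4}>\log r$. In both cases $\ell$ divides $\omega$ and $D$. Consider the words of length $\omega$ in $B^{(m)}$ which have the letter $x$ in every position not divisible by $\ell$. Their number is
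\[d_m^{\,\omega/\ell}\ge64^{\frac12\log r}=r^3.\]
Let $P$ consist of $p=r^3$ of them. Then $N\le2Dp=2^{k-m}r^3$, and by property 1 for $m$ and by (c),
\[2Nq\le2^{k+m+5}r_m^8\,r^4<r^5.\]
Hence $2Nq+d_k\le r^5+64r^4\le p^2$. Let $\phi_k\colon B^{(m)}\to M_N(B^{(k)})$ be given by Lemma \ref{main}, and put $\psi_k=\phi_k\psi_m$. By Lemma \ref{comp} it has period $2DL=2^{k+1}$.

Property 1 holds because $N_k=N_mN\le2^{k+2}r_m^4r^3$ and $r_m^4<r$. Property 2 follows from property 2 for $m$ and from the choice of $g_1,\ldots,g_q$. By (P2), one entry of $\psi_m$ maps $A(2^k)$ onto $B^{(m)}(D)$, so property 3 follows from Lemma \ref{main}(2). In a product of words $uvx^{D-2\omega}$ with $u,v\in P$, letters other than $x$ occur only in positions divisible by $\ell$. A subword of length at most $\ell$ meets at most one such position, so property 4 follows from Lemma \ref{main}(3). Property 5 does not apply, as $r>1$.
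\end{proof}

\section{The image and its growth}\label{S3}

If $Y$ is empty, then $R=A$ satisfies Theorem A, so assume that $Y$ is nonempty. If $Y$ is infinite, put $\bar Y=Y$. If $Y$ has a largest element $m$, put $\bar Y=Y\cup\{\infty\}$ and $\psi_\infty=\phi_\infty\psi_m$, where $\phi_\infty\colon B^{(m)}\to K[x]$ fixes $x$ and sends all other letters to zero. The map $\phi_\infty$ has period $1$, so $\psi_\infty$ has period $2^{m+1}$.

For $t\ge0$, let $\kappa(t)$ be the least $k\in\bar Y$ with $t\le2^k$. Define
\[E=\bigoplus_{t\ge0}\bigl(A(t)\cap\ker\psi_{\kappa(t)}\bigr),\qquad R=A/E.\]
Both $\kappa(t)$ and $\ker\psi_k$ are nondecreasing, so $E$ is a homogeneous ideal. By definition,
\begin{equation}\label{dim}
\dim R(t)=\dim\psi_{\kappa(t)}(A(t)).
\end{equation}

\begin{lemma}\label{lower}
We have $I\subseteq E$, and $\dim R(2^j)\ge64r_j^4$ for all $j\in Y$. The algebra $R$ is infinite dimensional.
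\end{lemma}

\begin{proof}
If $2^j<\deg f_i\le2^{j+1}$, then $\psi_j(f_i)=0$ and $\kappa(\deg f_i)>j$, so $f_i\in E$. For $j\in Y$ we have $\kappa(2^j)=j$, so the inequality follows from \eqref{dim} and Proposition \ref{tower}(3). This also shows that $R$ is infinite dimensional when $Y$ is infinite. If $m=\max Y$ exists, then (P2) for $\psi_\infty$ gives $R(2^{m+1}s)\ne0$ for every $s\ge1$.
\end{proof}

\begin{lemma}\label{upper}
If $k$ is the largest element of $Y$ with $k\le2\log n$, then
\[\dim R_n\le2^{12}\max(2^k,n)^2\,r_k^{12}.\]
\end{lemma}

\begin{proof}
Let $k'$ be the successor of $k$ in $\bar Y$. Then $n<2^{k'/2}$, so $\kappa(t)\le k'$ for all $t\le n$. The kernels of our homomorphisms are homogeneous, so \eqref{dim} gives
\[\dim R_n\le\sum_{j\in Y,\ j\le k}\dim\psi_j(A_{2^j})+\dim\psi_{k'}(A_n).\]
The matrices in $\psi_j(A_{2^j})$ have entries of degree at most one. Hence, for $j\le k$,
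\[\dim\psi_j(A_{2^j})\le N_j^2(d_j+1)\le1040\cdot4^jr_k^{12}.\]

Put $s=\lceil n/2^{k+1}\rceil$. The matrices in $\psi_k(A_n)$ have entries of degree at most $s$. By Proposition \ref{tower}(4), or by definition if $k'=\infty$, a word of length at most $s$ is annihilated by $\phi_{k'}$ unless all its letters, with at most one exception, equal $x$. The number of words which survive is therefore at most
\[\sum_{t=0}^s\bigl(1+t(d_k-1)\bigr)\le(d_k+1)s^2.\]
It follows that $\dim\psi_{k'}(A_n)\le N_k^2(d_k+1)s^2$. Altogether,
\[\dim R_n\le1040\left(\tfrac43+s^2\right)4^kr_k^{12}\le2^{12}(2^ks)^2r_k^{12}.\]
Finally, $2^ks=2^k$ if $n\le2^{k+1}$, and $2^ks\le n$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{lower}, the graded algebra $R$ is infinite dimensional and satisfies assertions 1 and 3. Let $n$ and $k$ be as in assertion 2, so that $2^8\le2^k\le n^2$.

If $r_k\ge2$, then Lemma \ref{upper} gives $\dim R_n\le2^{12}n^4r_k^{12}\le n^4r_k^{24}$.

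If $r_k=1$ and $n\ge2^{k-1}$, then the same lemma gives $\dim R_n\le2^{14}n^2\le n^4$, because $n\ge2^7$.

If $r_k=1$ and $n<2^{k-1}$, then $k=\min Y$, so $\kappa(t)=k$ for all $t\le n$. By \eqref{dim} and Proposition \ref{tower}(5),
\[\dim R_n\le\sum_{t=0}^n(1+8n^2t)=(n+1)(1+4n^3)\le8n^4.\]

In every case $\dim R_n\le8n^4r_k^{33}$.
\end{proof}

\end{document}
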